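\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniqueness in tomography of residual stresses]{A short proof of the uniqueness theorem in tomography of small residual stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharafutdinov and Wang reduced the uniqueness question in tomography of residual stresses by compressional waves to a Dirichlet problem on a non-trapping manifold. Their theorem says that this problem has no nonzero solution if its coefficients obey an explicit smallness condition. We give a short proof that relies only on the divergence theorem and Liouville's theorem. It works under a weaker condition and does not need convexity of the boundary.
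\end{abstract}

\maketitle

\section{Introduction}

An elastic body may carry a stress even when no load is applied to it. Such a residual stress is a symmetric tensor field $R$ with zero Euclidean divergence. It affects the propagation of elastic waves, so one can hope to find it from boundary measurements. Working in Man's model \cite{Man}, Sharafutdinov and Wang \cite{SW} showed that the phases of compressional waves give the longitudinal ray transform of a tensor field built algebraically from $R$. This transform does not see potential fields, and the missing information has to come from the equilibrium equation. For Euclidean problems of the same kind in strain tomography, see \cite{W1}, \cite{W2}.

In an inhomogeneous medium, the equilibrium equation becomes a Dirichlet problem for the potential $v$. The main theorem of \cite{SW} (Theorem~3.3 there) gives an explicit condition under which $v=0$. Its proof, the only one we know of, pairs the equation with $v$ and then has three stages. First, it quotes a Poincar\'e inequality on the unit sphere bundle \cite[Lemma 4.5.1]{Sh}. Inequalities of that kind are usually derived from Santal\'o's formula, that is, by parameterizing the bundle from the boundary and computing the Jacobian. Second, it uses the fourth moments of the sphere to bound $v$ by its symmetrized derivative and its divergence. Third, it splits the lower order terms by weighted Young inequalities and keeps separate account of those two quantities.

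Our proof takes from \cite{SW} the pairing with $v$ and the use of the function $\langle v,\xi\rangle$ on the sphere bundle, but it does without these three tools. Instead of parameterizing geodesics from the boundary, we interchange two interior points of a geodesic, which preserves measure. We bound the derivative of $\langle v,\xi\rangle$ along a geodesic by the length of a vector that is \emph{linear} in $\xi$, so that averaging over directions puts the same factor on both sides. Finally, we estimate all lower order terms at once by the Cauchy--Schwarz inequality.

Averaging a one-dimensional inequality over geodesics is an old idea. For scalar functions it goes back to Croke \cite{Cr} and Croke and Derdzi\'nski \cite{CD}; see also \cite[Section 2]{Da} and \cite{PRS}. The interchange of two points is also familiar, as the symmetry behind the self-adjointness of the normal operator of the ray transform. In Euclidean domains, an inequality like our Lemma~\ref{L} follows from the divergence theorem alone \cite{DS}, but that argument uses the position vector field.

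Section~2 fixes the notation and recalls where the Dirichlet problem comes from. Section~3 contains the theorem and its complete proof. The parts of \cite{SW} on geometrical optics, constant coefficients and shear waves are independent of this theorem, and we do not revisit them.

\section{The inverse problem for compressional waves}

\subsection{Notation}

Let $(M,h)$ be a compact three-dimensional Riemannian manifold with smooth boundary. We identify vectors with covectors by means of $h$. All fields are smooth up to the boundary and real. (The coefficients below are real, so a complex solution can be split into its real and imaginary parts.) For a covector field $v$ and a symmetric tensor field $u$, put
$$
(dv)_{jk}=\tfrac12(\nabla_jv_k+\nabla_kv_j),\qquad \delta v=\tr dv,\qquad
(\delta u)_j=\nabla^ku_{jk},
$$
and write $(u\xi)_j=u_{jk}\xi^k$, $|u|^2=u_{jk}u^{jk}$. The Cauchy--Schwarz inequality gives
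\begin{equation}\label{cs}
|u\xi|\le|u|\,|\xi|,\qquad |\tr u|\le\sqrt3\,|u|.
\end{equation}
The product and the norm of $L^2(M)$ are denoted by $(\cdot,\cdot)$ and $\|\cdot\|$. The divergence theorem, applied to the vector field $uv$, gives
\begin{equation}\label{green}
(\delta u,v)=-(u,dv)\qquad\text{if } v|_{\partial M}=0.
\end{equation}

\subsection{Reduction to a boundary value problem}

This subsection follows \cite[Section 3.2]{SW}. Let $M\subset\R^3$ be the body, $\rho$ its density, $v_p$ the speed of compressional waves, and $\nu_1,\dots,\nu_4$ Man's parameters. Take $h=v_p^{-2}|dx|^2$ and
$$
f=\frac{1+\nu_3+\nu_4}{\rho v_p^4}\,R,\qquad a=\frac{\nu_1+\nu_2}{2(1+\nu_3+\nu_4)},
$$
where $1+\nu_3+\nu_4$ and $1+3a$ are assumed to have no zeros. The measured quantity is the ray transform of $f+a(\tr f)h$ over geodesics of $h$. The equilibrium equation reads
\begin{equation}\label{eq}
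\delta f+f\alpha+(\tr f)\beta=0,
\end{equation}
where the covector fields $\alpha$ and $\beta$ depend only on the material parameters and vanish when these are constant.

Suppose that every field with zero ray transform has the form $dv$ with $v|_{\partial M}=0$. In \cite{SW} this is ensured by a curvature condition and \cite[Theorem 4.3.3]{Sh}. If the data of $f$ vanish, then $f+a(\tr f)h=dv$. Set
\begin{equation}\label{bw}
b=\frac{a}{1+3a},\qquad w=\frac{a\alpha-\beta}{1+3a}.
\end{equation}
Then $\tr f=\delta v/(1+3a)$ and $f=dv-b(\delta v)h$, so \eqref{eq} turns into
\begin{equation}\label{bvp}
\delta\big(dv-b(\delta v)h\big)+(dv)\alpha-(\delta v)w=0,\qquad v|_{\partial M}=0.
\end{equation}
Expanding the first term and changing the sign gives
$$
(b\,d\delta-\delta d)v-(dv)\alpha+(\delta v)(w+\nabla b)=0,
$$
which is the equation as it is written in \cite{SW}. Hence the data determine $R$ whenever \eqref{bvp} forces $v=0$.

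\section{Uniqueness for the boundary value problem}

From now on, $(M,h)$ is any manifold as in Section~2.1, $\alpha$ and $\beta$ are arbitrary covector fields, and $a$ is any function for which $1+3a$ has no zeros. We define $b$ and $w$ by \eqref{bw} and put
$$
b_+=\max(\sup b,0),\qquad K=\sup|\alpha|+\sqrt3\,\sup|w|.
$$
Nothing about the ray transform is used in this section.

\begin{thm}\label{T}
Suppose that every geodesic in the interior of $M$ has length at most $D$, and that
\begin{equation}\label{new}
3b_++\tfrac12KD<1.
\end{equation}
Then $v=0$ is the only solution of \eqref{bvp}.
\end{thm}

This contains \cite[Theorem 3.3]{SW}. There $M$ is convex and non-trapping, $D$ is the length of its longest geodesic, and the hypothesis is
\begin{equation}\label{old}
3a_0+\tfrac12\alpha_0+\tfrac32\beta_0+\tfrac14(\alpha_0^3+\beta_0^3)D^2<1,
\end{equation}
with $a_0=\sup|b|$, $\alpha_0=(\sup|\alpha|)^{1/2}$ and $\beta_0=(\sup|w|)^{1/2}$. Condition \eqref{old} implies \eqref{new}, because $b_+\le a_0$ and
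$$
\tfrac12KD=\tfrac14\alpha_0\cdot2\alpha_0D+\tfrac14\beta_0\cdot2\sqrt3\,\beta_0D
\le\tfrac14\alpha_0(1+\alpha_0^2D^2)+\tfrac14\beta_0(3+\beta_0^2D^2).
$$

The geometry enters the proof through one estimate.

\begin{lem}\label{L}
If every geodesic in the interior of $M$ has length at most $D$ and $v|_{\partial M}=0$, then $\|v\|\le\frac12D\|dv\|$.
\end{lem}

Let $\Omega$ be the set of unit tangent vectors $z=(x,\xi)$ at interior points of $M$. Let $dz$ be the product of the Riemannian volume and the uniform probability measure on the unit spheres. Denote by $\gamma_z$ the maximal geodesic of the interior with initial data $z$, by $J_z$ the open interval on which it is defined, and put $\Phi_tz=(\gamma_z(t),\dot\gamma_z(t))$. We use Liouville's theorem \cite[Chapter 1]{Pa}: \emph{the geodesic flow $\Phi_t$ preserves $dz$ wherever it is defined.}

\begin{proof}[Proof of Lemma \ref{L}]
Put $F(x,\xi)=|(dv)(x)\xi|$. Since $|J_z|\le D$ and $M$ is compact, the maximal geodesic $\gamma_z$ approaches $\partial M$ at both ends. So the function $\langle v(\gamma_z),\dot\gamma_z\rangle$ tends to zero at both ends of $J_z$. Its derivative is $\langle(dv)\dot\gamma_z,\dot\gamma_z\rangle$, which is at most $F(\Phi_tz)$ in absolute value. Integrating from $t=0$ to each end, we get
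\begin{equation}\label{line}
4\langle v(x),\xi\rangle^2\le\Big(\int_{J_z}F(\Phi_tz)\,dt\Big)^2\le D\int_{J_z}F(\Phi_tz)^2\,dt.
\end{equation}

The map $(z,t)\mapsto(\Phi_tz,-t)$ is an involution of the open set $W=\{(z,t):z\in\Omega,\ t\in J_z\}$. It carries the slice at time $t$ onto the slice at time $-t$ by $\Phi_t$, so it preserves $dz\,dt$. Integrating \eqref{line} over $\Omega$ therefore gives
$$
4\int_\Omega\langle v,\xi\rangle^2dz\le D\int_WF(\Phi_tz)^2\,dz\,dt
=D\int_WF(z)^2\,dz\,dt\le D^2\int_\Omega|(dv)\xi|^2\,dz.
$$
By symmetry, the mean of $\xi^j\xi^k$ over a unit sphere is $h^{jk}/3$. Thus the left side equals $\frac43\|v\|^2$ and the right side equals $\frac13D^2\|dv\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Pair \eqref{bvp} with $v$. Using \eqref{green}, \eqref{cs} and Lemma~\ref{L} in turn, we obtain
\begin{align*}
\|dv\|^2&=(b\,\delta v,\delta v)+\big((dv)\alpha-(\delta v)w,\,v\big)\\
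&\le3b_+\|dv\|^2+K\|dv\|\,\|v\|
\le\big(3b_++\tfrac12KD\big)\|dv\|^2.
\end{align*}
By \eqref{new}, $dv=0$. Lemma~\ref{L} now gives $v=0$.
\end{proof}

We close by comparing the two hypotheses when $\alpha$ and $\beta$ are small. Condition \eqref{old} requires $|b|<1/3$, that is, $a>-1/6$. Condition \eqref{new} requires only $b<1/3$, that is, $a>-1/3$. The number $-1/3$ cannot be lowered. For $m>0$, consider the Euclidean ellipsoid $x_1^2+m(x_2^2+x_3^2)\le1$ and the field
$$
v=\big(1-x_1^2-m(x_2^2+x_3^2)\big)\,dx_1,
$$
which vanishes on its boundary. We have $\delta dv=-2(1+m)\,dx_1$ and $d\delta v=-2\,dx_1$. So $v$ solves \eqref{bvp} with $\alpha=\beta=0$ and $b=1+m$. The corresponding value $a=-(1+m)/(2+3m)$ runs through the whole interval $(-1/2,-1/3)$ as $m$ varies.

\end{document}
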